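# A short proof that gammoids reduce efficiently to partition matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leichter, Moseley and Pruhs proved that a $k$-colorable gammoid can be reduced in polynomial time to a $(2k-2)$-colorable partition matroid. We give a short proof, consisting of one induction on a laminar family and one flow computation on a spanning tree. The proof also gives a rank-preserving reduction in polynomial time.

## 1. Introduction

Let $D=(V,E)$ be a digraph and let $S,Z\subseteq V$. The *gammoid* represented by $(D,S,Z)$ is the matroid on $S$ in which $Y$ is independent if there are $|Y|$ vertex-disjoint directed paths from $Y$ to $Z$. A matroid is *$k$-colorable* if its ground set can be split into at most $k$ independent sets.

The parts of a partition are always nonempty, and a *transversal* contains exactly one element of each part. A partition of $S$ defines a *partition matroid*, whose independent sets are the subsets of transversals. This matroid is $m$-colorable exactly when every part has at most $m$ elements. It is a *reduction* of a matroid $M$ on $S$ if every transversal is independent in $M$.

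**Theorem 1** (Leichter, Moseley and Pruhs [7]). *Let $k\ge 2$. Given a representation $(D,S,Z)$ of a $k$-colorable gammoid, one can compute in polynomial time a partition of $S$ into parts of size at most $2k-2$ such that every transversal is independent.*

The hypothesis $k\geq 2$ is implicit in [7]. A $1$-colorable matroid is free, so it is already a partition matroid.

### Previous work

Bérczi, Schwarcz and Yamaguchi [3] proved that such a partition exists, that it can be chosen to preserve the rank, and that $2k-2$ is best possible. Their proof builds an alternating structure on degree-bounded trees in a bipartite graph. It leads to a local search for which they give no polynomial bound. Independently, Im, Moseley and Pruhs [6] used unsplittable flows to compute a partition into parts of size at most $k$ whose transversals are $18$-colorable.

The proof of Theorem 1 in [7] starts from a flow whose partially filled arcs form a forest. It analyzes the trees in terms of portals, backbones and branching vertices, and then rewires them by a recursion with two base cases and seven recursive cases. Two separate inductions run through these cases, one to maintain a feasible flow and one to construct disjoint paths.

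The proofs in [3] and [7] are the only proofs of the bound $2k-2$ that I know of. Recent applications [2, 4] still rely on them.

### What is new

We keep the first step of [7], which is standard cycle canceling, and replace the rest of the argument by Lemma 2 below. This lemma concerns only a laminar family. It produces a partition such that every transversal contains a $1/k$ fraction of each member of the family, rounded up or down.

Because this estimate is two-sided, the directions of the tree arcs do not matter. Hence there is no need to classify vertices, rewire trees or route paths inductively. The proof of Theorem 1 uses only two textbook facts [1]:

- with integer capacities, an integral maximum flow can be computed in polynomial time;
- a nonnegative integral flow decomposes into unit flows on directed paths and cycles.

Section 4 shows that the reduction can also be made rank-preserving. This makes the full existence theorem of [3] algorithmic, which is not claimed in [7].

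## 2. A lemma on laminar families

A family of sets is *laminar* if any two members are disjoint or nested. Fix an integer $k\ge2$. Given a partition of a finite set $S$, call $W\subseteq S$ *balanced* if
$$
\Bigl|\,|Y\cap W|-\frac{|W|}{k}\,\Bigr|<1\qquad\text{for every transversal }Y .
$$
When $|W|<k$, this inequality just says that $|Y\cap W|\le 1$. Therefore:

> $(*)$ A set with fewer than $k$ elements is balanced if and only if it meets at most one part.

**Lemma 2.** *Given a laminar family $\mathcal L$ of subsets of $S$, one can compute in polynomial time a partition of $S$ into parts of size at most $2k-2$ for which every member of $\mathcal L$ is balanced.*

*Proof.* We use induction on $|S|$. If $|S|<k$, take $S$ as the only part (or no parts if $S=\emptyset$) and apply $(*)$.

Now let $|S|\geq k$. We may assume that $S\in\mathcal L$ and that every member with at least two elements is the disjoint union of two smaller members. To arrange this, add $S$ and all singletons to $\mathcal L$. Then, while some member has three or more maximal proper subsets in $\mathcal L$, add the union of two of them. The family stays laminar, so it never has more than $2|S|$ members.

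Let $U$ be a smallest member of $\mathcal L$ with $|U|\ge k$. It is the disjoint union of two nonempty members $A$ and $B$, each of size at most $k-1$. Thus $|U|\le 2k-2$. Choose any $K\subseteq U$ with $|K|=k$, and put $R=U\setminus K$.

Apply induction to $S\setminus K$ and the laminar family $\{W\setminus K: W\in\mathcal L\}$, obtaining a partition $\mathcal P'$. The set $R$ belongs to this family and $|R|<k$, so by $(*)$ it meets at most one part of $\mathcal P'$. Deleting the elements of $R$ therefore turns $\mathcal P'$ into a partition $\mathcal Q$ of $S\setminus U$, and no part disappears unless $R$ is itself a part. Define
$$
\mathcal P=\begin{cases}\mathcal Q\cup\{U\}&\text{if } R\notin\mathcal P',\\ \mathcal Q\cup\{A,B\}&\text{if } R\in\mathcal P'.\end{cases}
$$
This is a partition of $S$ into parts of size at most $2k-2$. We check that every $W\in\mathcal L$ is balanced.

If $W\subsetneq U$, then laminarity gives $W\subseteq A$ or $W\subseteq B$, so $W$ is balanced by $(*)$.

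Otherwise $W\supseteq U$ or $W\cap U=\emptyset$. Let $Y$ be a transversal of $\mathcal P$. Let $Y'$ consist of $Y\setminus U$, together with one element of $R$ if $R\in\mathcal P'$. Then $Y'$ is a transversal of $\mathcal P'$. It agrees with $Y$ outside $U$, and it has exactly one element fewer than $Y$ inside $U$. Hence
$$
|Y\cap W|-\frac{|W|}{k}\;=\;|Y'\cap (W\setminus K)|-\frac{|W\setminus K|}{k},
$$
because both terms drop by $1$ if $W\supseteq U$, and neither changes if $W\cap U=\emptyset$. By induction, the right side has absolute value less than $1$.

The construction does polynomial work and makes one recursive call on a smaller set, so it runs in polynomial time. ∎

Removing $k$ elements at a time is related to the "partition extraction" operation of Cookson and Shah [4] for laminar matroids, which splits off a minimal member of size exactly $k$.

## 3. Proof of Theorem 1

Delete all vertices of $D$ that cannot reach $Z$. No element of $S$ is deleted, since each lies in an independent set, and the gammoid is unchanged.

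Form the usual vertex-split network $N$. It has a sink $t$ and two nodes $v,v'$ for each $v\in V$. Its arcs are
$$
v\to v'\quad(v\in V),\qquad u'\to v\quad(uv\in E),\qquad z'\to t\quad(z\in Z).
$$
Every node can reach $t$, so $N$ is connected.

For $b:S\to\mathbb R$, a *flow with supply $b$* is a real function on the arcs whose net outflow is $b(s)$ at each $s\in S$ and $0$ at each node outside $S\cup\{t\}$. Vertex-disjoint paths from $Y\subseteq S$ to $Z$ in $D$ correspond to arc-disjoint paths from $Y$ to $t$ in $N$. So flow decomposition gives:

> $(**)$ A set $Y\subseteq S$ is independent if and only if there is a $\{0,1\}$-valued flow with supply $\mathbf 1_Y$.

In the rest of this section, paths, cycles and trees are taken in the underlying undirected multigraph of $N$. To *push* $\delta\in\mathbb R$ along a path or cycle means to add $\delta$ on its forward arcs and subtract $\delta$ on its backward arcs.

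**Step 1: a flow that is integral outside a tree.** Summing the flows given by $(**)$ for the color classes shows that there is a $[0,k]$-valued flow with supply $1$ at every element of $S$. Find an integral one by a maximum flow computation and divide it by $k$. The result is a $[0,1]$-valued flow $x$ with supply $1/k$ at every element of $S$.

Call an arc $a$ *fractional* if $0<x(a)<1$. While there is a cycle of fractional arcs, push flow around it until one of its arcs reaches $0$ or $1$. Each push preserves the supplies, keeps all values multiples of $1/k$ in $[0,1]$, and reduces the number of fractional arcs. At the end, the fractional arcs form a forest. Extend it to a spanning tree $T$ of $N$. Then
$$
x(a)\in\{0,1\}\qquad\text{for every arc } a\notin T .
$$

**Step 2: the partition.** For each arc $a\in T$, let $C_a$ be the node set of the component of $T-a$ that does not contain $t$. If $T$ is rooted at $t$, then $C_a$ is the set of nodes below $a$, so these sets form a laminar family. Output the partition given by Lemma 2 for
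$$
\mathcal L=\{S\}\cup\{S\cap C_a: a\in T\}.
$$
Its parts have size at most $2k-2$, and both steps take polynomial time.

**Every transversal $Y$ is independent.** Starting from $x$, for each $s\in S$ push $\mathbf 1_Y(s)-1/k$ along the path in $T$ from $s$ to $t$. The result is a flow $y$ with supply $\mathbf 1_Y$. By $(**)$, it suffices to show that $y$ is $\{0,1\}$-valued.

If $a\notin T$, then $y(a)=x(a)\in\{0,1\}$.

Let $a\in T$. The net flow of $y$ out of $C_a$ is the integer $|Y\cap C_a|$. Every arc other than $a$ with exactly one end in $C_a$ lies outside $T$, and so carries an integer. Hence $y(a)$ is an integer.

The pushes that use $a$ are those starting in $S\cap C_a$, and they all traverse $a$ in the same direction. Since $S\cap C_a$ is balanced,
$$
|y(a)-x(a)|=\Bigl|\,|Y\cap C_a|-\frac{|S\cap C_a|}{k}\,\Bigr|<1 .
$$
As $0\le x(a)\le1$, the integer $y(a)$ is $0$ or $1$. ∎

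The number $k$ need not be part of the input. The proof uses colorability only to obtain the flow in Step 1, so one can try $k=2,3,\dots$ until that flow exists.

## 4. Preserving the rank

This section is not needed for Theorem 1.

**Corollary 3.** *The partition in Theorem 1 can be chosen, still in polynomial time, so that every transversal is a basis.*

*Proof.* Let $M$ be the gammoid and let $r$ be its rank. We need the partition to have exactly $r$ parts. If $|S|=kr$, the partition from Section 3 already does, because $S$ is balanced.

In general, we may assume $k\le\max(2,|S|)$. Edmonds' algorithm [5] partitions a loopless matroid into the minimum number of independent sets in polynomial time, given an independence test. Here such a test is a maximum flow computation. Use the algorithm to cover $S$ by $k$ independent sets, and extend these greedily to bases $B_1,\dots,B_k$.

For each $i$ and each $s\in B_i$, add to $D$ a new vertex $s_i$, called a *copy* of $s$, with the single arc $s_i\to s$. Consider the gammoid whose ground set is the set of copies and whose sink set is $Z$. A set of copies is independent exactly when its members are copies of distinct elements that form an independent set of $M$. This gammoid is $k$-colorable and has $kr$ elements, so Section 3 partitions it into exactly $r$ parts.

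Two copies of the same element form a dependent pair, so they lie in the same part. Every element of $S$ has a copy. Replacing copies by their originals therefore gives a partition of $S$ into $r$ parts of size at most $2k-2$, all of whose transversals are independent in $M$. ∎
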